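\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\rr}{\mathbb R}
\newcommand{\mmm}{\mathcal M}
\newcommand{\nnn}{\mathcal N}
\newcommand{\eee}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mfar}{m_{\mathrm{far}}}
\newcommand{\mclose}{m_{\mathrm{close}}}
\newcommand{\Ocentre}{\Omega_{\mathrm{centre}}}
\newcommand{\hyp}[1]{\textup{(H$_{\textup{#1}}$)}}

\title{Convergence and logarithmic delay for radially symmetric solutions of gradient systems, beyond generic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

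\begin{document}
\maketitle

\begin{abstract}
We consider radially symmetric solutions of the system $u_t=-\nabla V(u)+\Delta_xu$ on $\rr^d$, $d\ge2$, that are close to a stable homogeneous equilibrium at infinity. Under five generic hypotheses on $V$, E.~Risler proved that they approach a terrace of bistable fronts, located at $c_it+o(t)$, around a stationary solution. We remove the three discreteness hypotheses. The solution then approaches compact connected sets of fronts and of stationary solutions, and each front is delayed by at least $\frac{d-1}{c_i}\log t-O(1)$. If $V$ is generic, or if $V$ is analytic and no two consecutive fronts have the same speed, we prove uniform convergence to a single pattern with fronts located exactly at $c_it-\frac{d-1}{c_i}\log t$. Analyticity cannot be replaced by smoothness: for a $C^\infty$ potential the profile of a front may fail to converge, and its delay may exceed any given sublinear function.
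\end{abstract}

\tableofcontents

\section{Introduction}

We study the large time behaviour of the radially symmetric solutions of
\begin{equation}\label{full}
u_t=-\nabla V(u)+\Delta_xu,\qquad x\in\rr^d,\quad u(x,t)\in\rr^n,
\end{equation}
where $d\ge2$, $n\ge1$, and $V\in C^2(\rr^n,\rr)$ is coercive. In terms of $r=|x|$, these solutions satisfy
\begin{equation}\label{rad}
u_t=-\nabla V(u)+\frac{d-1}r\,u_r+u_{rr},\qquad u_r(0,t)=0.
\end{equation}
At large radii they are governed by the one-dimensional system
\begin{equation}\label{line}
u_t=-\nabla V(u)+u_{xx},\qquad x\in\rr .
\end{equation}
There is in general no comparison principle when $n\ge2$. However, in a frame $\rho=x-\gamma t$ of any speed $\gamma$, system \eqref{line} is formally the gradient flow of
\[
\int_\rr e^{\gamma\rho}\Bigl(\frac12|v_\rho|^2+V(v)\Bigr)d\rho .
\]

This functional goes back to Fife and McLeod \cite{FM}. Muratov \cite{Mu}, Gallay and Risler \cite{GR}, and Risler \cite{R08} showed that it is enough to control invasion. On the line, approach to a set of fronts at the leading edge is known without genericity (see \cite{OR} and the references there), and the whole solution is described in \cite{R1d} for generic potentials. For system \eqref{rad}, Risler \cite{Rrad} proved, under five generic hypotheses, that every solution stable at infinity approaches a terrace of bistable fronts surrounding a stationary solution.

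That theorem leaves two questions open. First, it locates the fronts only through $r_i'(t)\to c_i$, and a remark in \cite{Rrad} asks whether
\begin{equation}\label{law}
r_i(t)=c_it-\frac{d-1}{c_i}\log t+\cdots .
\end{equation}
Second, three of its hypotheses require the sets of speeds, of fronts, and of stationary solutions to be discrete in some sense. They are hard to check for a given $V$, and a continuous symmetry may violate them.

Much more is known for $n=1$, through the maximum principle. The law \eqref{law} is due to Uchiyama \cite{Uc} for one front (see also \cite{Ro}), and to Du and Matano \cite{DM} for terraces with distinct speeds. Poláčik \cite{Po} proved local convergence to a single stationary solution under mild nondegeneracy conditions.

This paper addresses both questions for systems. Theorem~\ref{thm1} describes the solution without any discreteness hypothesis. Theorem~\ref{thm2} gives convergence to a single pattern together with \eqref{law}, for generic potentials and for analytic ones without equal consecutive speeds. In the analytic case the fronts may be degenerate and may form continua; in neither case need they be stable. Theorem~\ref{thm3} shows that both conclusions of Theorem~\ref{thm2} fail for smooth potentials.

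The proofs do not use the main theorem of \cite{Rrad}, but they borrow several ideas. The comparison of energies at different speeds comes from \cite{Mu,GR,R08}, and the mean speeds of an escape point over long time intervals from \cite{R1d,Rrad}. Near the origin we use slowly travelling frames as in \cite{Rni}, and Pokhozhaev's identity as in \cite{Rrad}. Convergence rests on the method of Łojasiewicz and Simon \cite{Lo,Si}, in the perturbed form of \cite{HT,CJ}. The main additional steps are the following.
\begin{itemize}
\item An interface cannot be touched from ahead by a slowly decelerating curve (Lemma~\ref{contact}). Together with a Liouville property, this replaces the relaxation scheme of \cite{Rrad}.
\item Fronts are tracked by levels of the Hamiltonian, so that they are allowed to merge and split (Proposition~\ref{terrace}).
\item The speed and the position of the frame are defined by two conditions on the energy, which yield exact equations of motion (Proposition~\ref{position}).
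\end{itemize}

\section{Assumptions, notation, and statement of the results}

\subsection{Coercivity and solutions stable at infinity}

We always assume
\begin{description}
\item[\hyp{coerc}] $\displaystyle\liminf_{|v|\to\infty}\ |v|^{-2}\,v\cdot\nabla V(v)>0$.
\end{description}
Every bounded continuous initial condition then gives a global bounded solution of \eqref{rad}. Moreover $u,u_r,u_{rr},u_t$ are bounded and uniformly Hölder continuous for $t\ge1$; see \cite[Section 3.1]{Rrad}.

Let $\mmm$ be the set of critical points of $V$ at which $D^2V$ is positive definite. A solution is \emph{stable at infinity} if, for some $\mfar\in\mmm$,
\[
\limsup_{r\to\infty}|u(r,t)-\mfar|\to0\quad\text{as }t\to\infty .
\]

\subsection{Stationary solutions, travelling fronts, and asymptotic patterns}

For $m\in\mmm$, let $\Phi_0(m)$ be the set of stationary solutions of \eqref{rad} tending to $m$ at infinity. A \emph{wave} of speed $c>0$ is a bounded solution on $\rr$ of
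\[
\phi''+c\phi'=\nabla V(\phi).
\]
It \emph{invades} $m\in\mmm$ if it is nonconstant and $\phi(+\infty)=m$. It is a \emph{bistable front} if, in addition, it tends to a point $m_-$ of $\mmm$ at $-\infty$; we then write $\phi\in\Phi_c(m_-,m)$. Such a front is \emph{nondegenerate} if the bounded solutions of $h''+ch'=D^2V(\phi)h$ are the multiples of $\phi'$. Sets of profiles carry the topology of locally uniform convergence.

An \emph{asymptotic pattern} is a function
\begin{equation}\label{pattern}
\mathcal P(r,t)=\phi_0(r)+\sum_{i=1}^p\bigl[\phi_i\bigl(r-x_i(t)\bigr)-m_i\bigr],
\end{equation}
where $p\ge0$, $\phi_i\in\Phi_{c_i}(m_i,m_{i-1})$, $\phi_0\in\Phi_0(m_p)$, and the $C^1$ functions $x_i$ satisfy $x_i'\to c_i$ and $x_i-x_{i+1}\to+\infty$. A solution \emph{approaches} $\mathcal P$ if $\sup_{r\ge0}|u(r,t)-\mathcal P(r,t)|\to0$.

\subsection{Hypotheses on the potential}\label{hyps}

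\begin{description}
\item[\hyp{fin}] The set $\mmm$ is finite.
\item[\hyp{bist}] Every wave invading a point of $\mmm$ is a bistable front.
\item[\hyp{non-res}] There are no $c>0$ and $m_0,m_1,m_2\in\mmm$ for which $\Phi_c(m_1,m_0)$ and $\Phi_c(m_2,m_1)$ are both nonempty.
\end{description}

Each has a simple sufficient condition. The first holds if $V$ is Morse or analytic. The second holds if every critical point where $V<\max_\mmm V$ belongs to $\mmm$ (see Section~\ref{waves}). The third holds if $V$ takes at most two values on $\mmm$.

Hypothesis \hyp{bist} is one of the five made in \cite{Rrad}. Another one is that $V$ has finitely many critical values, and it implies \hyp{fin}. Indeed, a convergent sequence of distinct points of $\mmm$ on one level produces mountain pass values tending to that level from above.

\subsection{Main results}

\begin{theorem}[global asymptotic behaviour]\label{thm1}
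Let $V\in C^2(\rr^n,\rr)$ satisfy \hyp{coerc}, \hyp{fin}, and \hyp{bist}, and let $u$ be a solution of \eqref{rad} that is stable at infinity. There exist $q\ge0$, speeds $c_1\ge\dots\ge c_q>0$, functions $r_1,\dots,r_q$ of class $C^1$ with $r_i'(t)\to c_i$, a point $\mclose\in\mmm$, and constants $C,\kappa>0$ with the following properties.
\begin{enumerate}
\item For large $t$ and all $r\ge0$,
\[
\dist\bigl(u(r,t),\mmm\bigr)\le C\exp\bigl(-\kappa\min\{t,\,r,\,|r-r_1(t)|,\dots,|r-r_q(t)|\}\bigr).
\]
\item The limit set $\Omega_i$ of $u(r_i(t)+\cdot,t)$ as $t\to\infty$ is a nonempty compact connected set of bistable fronts of speed $c_i$.
\item The limit set $\Ocentre$ of $u(\cdot,t)$ is a nonempty compact connected subset of $\Phi_0(\mclose)$.
\item For large $t$, $\ r_i(t)\le c_it-\frac{d-1}{c_i}\log t+C$.
\end{enumerate}
\end{theorem}

Several of the functions $r_i$ may mark the same front.

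\begin{theorem}[convergence with logarithmic delay]\label{thm2}
Let $V$ satisfy \hyp{coerc}, \hyp{fin}, \hyp{bist}, \hyp{non-res}, and one of the following conditions:
\begin{itemize}
\item[\textup{(A)}] $V$ is real analytic;
\item[\textup{(N)}] every bistable front is nondegenerate, and every set $\Phi_0(m)$ is totally disconnected.
\end{itemize}
Then, for every solution $u$ stable at infinity, there exist $p\ge0$, points $m_0,\dots,m_p\in\mmm$, speeds $c_1>\dots>c_p>0$, fronts $\phi_i\in\Phi_{c_i}(m_i,m_{i-1})$, and $\phi_0\in\Phi_0(m_p)$ such that, as $t\to\infty$,
\[
\sup_{r\ge0}\ \Bigl|u(r,t)-\phi_0(r)-\sum_{i=1}^p\Bigl[\phi_i\Bigl(r-c_it+\frac{d-1}{c_i}\log t\Bigr)-m_i\Bigr]\Bigr|\to0 .
\]
\end{theorem}

For instance, Theorem~\ref{thm2} applies to every coercive analytic potential with exactly two nondegenerate wells whose other critical points lie above both wells.

\begin{theorem}[failure for smooth potentials]\label{thm3}
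Let $d\ge2$ and let $g(t)=o(t)$. There exist $V\in C^\infty(\rr^5,\rr)$ satisfying \hyp{coerc}, \hyp{fin}, \hyp{bist}, and \hyp{non-res}, and a solution stable at infinity with $q=1$, such that:
\begin{enumerate}
\item $\Omega_1$ contains two fronts that are not translates of each other, so that the solution approaches no asymptotic pattern;
\item $\limsup_{t\to\infty}\bigl(c_1t-r_1(t)-g(t)\bigr)=+\infty$.
\end{enumerate}
\end{theorem}

\subsection{Additional results}

\begin{proposition}[genericity]\label{generic}
Let $k\ge2$. Equip the set of $C^k$ potentials satisfying \hyp{coerc} with the topology of uniform convergence of the derivatives of order $0$ to $k$. Then \hyp{fin}, \hyp{bist}, \hyp{non-res}, and \textup{(N)} hold on a residual subset.
\end{proposition}

For each $m\in\mmm$, fix a closed ball centred at $m$ on which $D^2V$ is positive definite. A front invading $m$ is \emph{normalized} if it meets the boundary of this ball for the last time at $0$. The next statement contains the main theorem of \cite{Rrad}, and needs no hypothesis on the set of speeds.

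\begin{corollary}[totally disconnected sets of profiles]\label{discrete}
In the setting of Theorem~\ref{thm1}, assume that for all $m\in\mmm$ and $c>0$ both $\Phi_0(m)$ and the set of normalized fronts of speed $c$ invading $m$ are totally disconnected. Then $u$ approaches an asymptotic pattern, and $x_i(t)\le c_it-\frac{d-1}{c_i}\log t+C$ for large $t$.
\end{corollary}

\subsection{Limits of the results}

Hypothesis \hyp{bist} cannot be omitted. Let $V(y,z)=F(y)+yz^2+z^4$, where $F$ is a quartic with wells at $\pm1$ and $F(-1)<F(1)$. A spreading solution with $z\equiv0$ leaves the saddle $(-1,0)$ in its wake, contrary to conclusion~1 of Theorem~\ref{thm1}.

Nor can \hyp{non-res} be omitted from Theorem~\ref{thm2}, since already for $n=1$ two fronts of equal speed drift apart \cite{DM}. Proposition~\ref{dichotomy} shows that, under (A) or (N), such a splitting is the only obstruction. We do not know whether the individual profiles converge when $V$ is analytic, splitting occurs, and the fronts form continua.

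\section{Preliminaries}

In Sections 3 to 7, $V$ and $u$ are as in Theorem~\ref{thm1}, and statements about $u$ are meant for large $t$. The positive constants $C$ and $\kappa$ may depend on $u$ and may change from line to line.

\subsection{Asymptotic compactness}

If $r_k,t_k\to\infty$, a subsequence of $u(r_k+\cdot,t_k+\cdot)$ converges in $C^{2,1}_{\rm loc}$ to a bounded entire solution $\bar u$ of \eqref{line}. When $r_k=R(t_k)$, we call $\bar u$ a \emph{limit solution along $R$}, and $\bar u(\cdot,0)$ a \emph{limit profile along $R$}. These profiles form a compact set, which is connected if $R$ is continuous.

Let $m\in\mmm$ and $r,t\ge2$. By interior parabolic estimates, $|u_r|+|u_{rr}|+|u_t|$ at $(r,t)$ is at most $C$ times the supremum of $|u-m|$ on $[r-1,r+1]\times[t-1,t]$. Exponential bounds on $u-m$ therefore extend to these derivatives. We use this without further mention.

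\subsection{Decay near a minimum point}

Fix $\delta,\sigma>0$ such that the closed balls of radius $2\delta$ around the points of $\mmm$ are disjoint and $D^2V\ge\sigma$ on them. For $m\in\mmm$, the function $z=|u-m|$ satisfies, where it is positive,
\begin{equation}\label{kato}
z_t\le\Delta_xz-\sigma z+\Lambda(z-\delta)_+
\end{equation}
for some constant $\Lambda$.

\begin{lemma}[decay in a corridor]\label{corridor}
Let $1\le Y<Z$ be piecewise $C^1$ functions on $[t_0,t_1]$, and let $\lambda,K>0$ satisfy $\lambda Y'\ge\lambda^2-\sigma$ and $Z'\le K$. If $|u-m|\le\delta$ for $Y(t)\le r\le Z(t)$, then in this region
\[
|u-m|\le\delta\bigl(e^{-\lambda(r-Y(t))}+e^{-\kappa(Z(t)-r)}+e^{-\sigma(t-t_0)}\bigr),
\]
where $\kappa^2+\kappa(K+d-1)=\sigma$. The same holds for \eqref{line}, without the condition $Y\ge1$.
\end{lemma}

\begin{proof}
Each exponential is a supersolution of $z_t=z_{rr}+\frac{d-1}rz_r-\sigma z$. Their sum is at least $1$ on the parabolic boundary. Now use \eqref{kato}.
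\end{proof}

\subsection{Properties of waves}\label{waves}

Let $\phi$ be a wave of speed $c$ and $m\in\mmm$. By the one-dimensional form of \eqref{kato},
\begin{equation}\label{nomax}
|\phi-m|\text{ has no local maximum with value in }(0,\delta].
\end{equation}
By Lemma~\ref{corridor}, if $|\phi-m|\le\delta$ on a half-line, then $\phi$ tends to $m$ exponentially on it. At $+\infty$ the rate is larger than $c$.

The Hamiltonian $H_\phi=\frac12|\phi'|^2-V(\phi)$ satisfies $H_\phi'=-c|\phi'|^2$, so it is strictly decreasing unless $\phi$ is constant. By LaSalle's principle, a wave invading $m$ accumulates at $-\infty$ on a connected set of critical points where $V<V(m)$. This justifies the last two sufficient conditions of Section~\ref{hyps}.

\begin{lemma}[uniformity at the left end]\label{left}
Let $\phi_k$ be uniformly bounded bistable fronts with speeds $c_k\to c>0$ and $\phi_k(-\infty)=m$. Assume that they converge to a bistable front $\phi$ with $V(\phi(-\infty))\le V(m)$. Then there is $L$ such that $|\phi_k-m|<\delta$ on $(-\infty,-L]$ for all $k$.
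\end{lemma}

\begin{proof}
Let $\xi_k$ be the first point where $|\phi_k-m|=\delta$, and suppose that $\xi_k\to-\infty$ along a subsequence. A limit $\psi$ of $\phi_k(\xi_k+\cdot)$ is a nonconstant wave with $\psi(-\infty)=m$, so $H_\psi(0)<-V(m)$. By monotonicity of $H_{\phi_k}$, we have $H_\phi\le H_\psi(0)$ on $\rr$. This contradicts $H_\phi(-\infty)\ge-V(m)$.
\end{proof}

\subsection{Energy in a travelling frame}

Given $m_+\in\mmm$ and $\gamma>0$, set
\[
\langle a,b\rangle_\gamma=\int_\rr e^{\gamma\rho}\,a\cdot b\,d\rho,\qquad
\eee_\gamma[v]=\int_\rr e^{\gamma\rho}\Bigl(\frac12|v_\rho|^2+V(v)-V(m_+)\Bigr)d\rho,
\]
and $w=v_{\rho\rho}+\gamma v_\rho-\nabla V(v)$. If $v-m_+$ and its derivatives are bounded and decay fast enough at $+\infty$, integration by parts gives
\begin{equation}\label{static}
\langle w,v_\rho\rangle_\gamma=\gamma\,\eee_\gamma[v],\qquad
\langle\rho w+v_\rho,v_\rho\rangle_\gamma=\gamma\,\partial_\gamma\eee_\gamma[v]+\eee_\gamma[v].
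\end{equation}
If $v$ and $\gamma$ depend on time, it also gives
\begin{equation}\label{dynamic}
\begin{aligned}
\frac d{dt}\eee_\gamma[v]&=\gamma'\,\partial_\gamma\eee_\gamma[v]-\langle w,v_t\rangle_\gamma,\\
\frac d{dt}\partial_\gamma\eee_\gamma[v]&=\gamma'\,\partial_\gamma^2\eee_\gamma[v]-\langle\rho w+v_\rho,v_t\rangle_\gamma .
\end{aligned}
\end{equation}
Regularity $C^{2,1}$ suffices here, as one can integrate by parts in the difference quotients. For a wave $\phi$ of speed $c$ invading $m_+$, \eqref{static} yields the known identity (compare \cite{Mu})
\begin{equation}\label{frontenergy}
\eee_\gamma[\phi]=\frac{\gamma-c}\gamma\,\|\phi'\|_\gamma^2,\qquad0<\gamma<2c .
\end{equation}

\subsection{Truncation}\label{trunc}

Fix a smooth $\chi:\rr\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Let $m_\pm\in\mmm$, and let $R(t)$ and $\ell(t)$ be large $C^1$ functions with bounded derivatives and $\ell\le R/4$. For $r\in\rr$, put
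\[
\tilde u(r,t)=m_\pm+\chi\Bigl(\frac{r-R}\ell\Bigr)\bigl(u(r,t)-m_\pm\bigr)\qquad\text{where }\pm(r-R)\ge0 .
\]
Let $Y(t)$ and $\gamma(t)$ be $C^1$, with $Y-R$ and $\gamma$ bounded. Then $v(\rho,t)=\tilde u(Y(t)+\rho,t)$ satisfies
\begin{equation}\label{frame}
v_t=w+\omega v_\rho+f,\qquad\omega=Y'+\frac{d-1}Y-\gamma,
\end{equation}
with $f=\tilde u_t-\tilde u_{rr}-\frac{d-1}Y\tilde u_r+\nabla V(\tilde u)$.

Assume that $|u-m_+|\le Ce^{-c(r-R)}$ for $|r-R|\le3\ell$, for some $c>0$. Then $v-m_+$, $v_\rho$, $w$, and $f$ are $O(\min\{1,e^{-c\rho}\})$. For $|r-R|\le\ell$ we have more precisely
\[
f=\Bigl(\frac{d-1}{Y+\rho}-\frac{d-1}Y\Bigr)v_\rho=O\bigl(R^{-2}|\rho||v_\rho|\bigr).
\]
Hence, uniformly for $\beta\in[c/2,3c/2]$,
\begin{equation}\label{errors}
\|(1+|\rho|)v_\rho\|_\beta+\|(1+|\rho|)w\|_\beta+|\partial_\beta^2\eee_\beta[v]|\le C,
\qquad\|f\|_\beta\le C\bigl(R^{-2}+e^{-c\ell/4}\bigr).
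\end{equation}

\section{Invasion implies approach to fronts}

\subsection{A Liouville property}

\begin{lemma}[entire solutions behind a line]\label{liouville}
Let $\bar u$ be a bounded entire solution of \eqref{line}, $m\in\mmm$, and $c>0$. Assume that for every $\eps>0$ there is $A$ such that $|\bar u-m|\le\delta$ for $x\ge ct+\eps|t|+A$. Then $\bar u=\phi(x-ct)$ for a wave $\phi$ with $\phi(+\infty)=m$.
\end{lemma}

\begin{proof}
For $\eps\le\sigma/c$, Lemma~\ref{corridor} gives $|\bar u-m|\le C_\eps\min\{1,e^{-c(x-ct-\eps|t|)}\}$. Take $m_+=m$. For $0<\gamma<2c$, the energy $E_\gamma(t)=\eee_\gamma[\bar u(\gamma t+\cdot,t)]$ is finite and continuous in $\gamma$, and
\[
E_\gamma'(t)=-\int_\rr e^{\gamma(x-\gamma t)}|\bar u_t+\gamma\bar u_x|^2dx,\qquad
|E_\gamma(t)|\le C_{\eps,\gamma}\,e^{\gamma((c-\gamma)t+\eps|t|)}.
\]
If $\gamma>c$, then $E_\gamma(+\infty)=0$, so $E_\gamma\ge0$. If $\gamma<c$, then $E_\gamma(-\infty)=0$, so $E_\gamma\le0$. Therefore $E_c\equiv0$, and $\bar u_t+c\bar u_x\equiv0$.
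\end{proof}

\subsection{Interfaces do not decelerate}

\begin{lemma}[no concave contact]\label{contact}
For every $\eta\in(0,1)$ there is $T_0$ with the following property. Let $T\ge T_0$, $c\in[\eta,1/\eta]$, $t_*\ge T+2$, $r_*\ge(c+1)T$, and $m\in\mmm$. Assume that
\[
|u(r_*+cs+\xi,t_*+s)-m|\le\delta\quad\text{for}\quad|s|\le T,\quad-\eta T^{-3/2}s^2\le\xi\le T .
\]
Then $|u(r_*,t_*)-m|<\delta$.
\end{lemma}

\begin{proof}
Constants may depend on $\eta$. Put $a=\eta T^{-3/2}$ and $Y(s)=r_*+cs-as^2/2$, so that $Y\ge T/2$ for $|s|\le T$. Lemma~\ref{corridor} with $\lambda=c$ gives, for $|s|\le2T/3$ and $|\rho|\le3\sqrt T$,
\begin{equation}\label{gauss}
|u(Y(s)+\rho,t_*+s)-m|\le C\min\{1,e^{-c(\rho+as^2/2)}\}.
\end{equation}
Indeed, the last two terms in that lemma are $O(e^{-\kappa T})$, whereas $\rho+as^2/2\le4\sqrt T$.

Truncate as in Section~\ref{trunc}, with $m_\pm=m$, $R=Y$, $\ell=\sqrt T$, and $\gamma=Y'+(d-1)/Y$. For $|s|\le T/2$ and large $T$,
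\[
\omega=0,\qquad\gamma=c+O(T^{-1/2}),\qquad-2a\le\gamma'\le-a/2,\qquad\|f\|_\gamma\le CT^{-2}\le Ca .
\]
By \eqref{static} and \eqref{errors},
\[
\gamma\,\partial_\gamma\eee_\gamma[v]=\|v_\rho\|_\gamma^2+\langle w,(\rho-1/\gamma)v_\rho\rangle_\gamma\ge\|v_\rho\|_\gamma^2-C\|w\|_\gamma .
\]
The Cauchy--Schwarz inequality gives $\gamma|v(0,s)-m|^2\le\|v_\rho\|_\gamma^2$. So \eqref{dynamic} and \eqref{frame} yield
\[
\frac d{ds}\eee_\gamma[v]\le-\frac a2|v(0,s)-m|^2+Ca\|w\|_\gamma-\|w\|_\gamma^2\le-\frac a2|v(0,s)-m|^2+Ca^2 .
\]
By \eqref{gauss}, $|\eee_\gamma[v]|\le Ce^{-\kappa\sqrt T}$ at $s=\pm T/2$. Hence
\[
\int_{-T/2}^{T/2}|v(0,s)-m|^2ds\le CaT+Ca^{-1}e^{-\kappa\sqrt T},
\]
which tends to $0$ as $T\to\infty$. Since $s\mapsto v(0,s)$ is uniformly Lipschitz, the conclusion follows.
\end{proof}

\subsection{The escape point behind a known front}

Let $\nnn\subset\mmm$ be nonempty, and let $Z$ be a $C^1$ function with $Z'\to c>0$. We assume that every limit solution along $Z$ has the form $\phi(x-ct)$, and that these profiles satisfy
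\begin{equation}\label{margin}
\dist(\phi,\nnn)\le\delta\text{ on }(-\infty,0]\quad\Longrightarrow\quad\dist(\phi(0),\nnn)<\delta .
\end{equation}
The \emph{escape point} $X(t)$ is the largest $r\in[0,Z(t)]$ with $\dist(u(r,t),\nnn)\ge\delta$, or $0$ if there is none. It is upper semicontinuous. We write $\Gamma=Z-X$.

\begin{proposition}[speed of the escape point]\label{escape}
There exist $K,t_0>0$ and $c^*\in[0,c]$ such that $X(t)/t\to c^*$ and
\begin{equation}\label{forward}
X(t+s)\le X(t)+K(1+s)\qquad(t\ge t_0,\ s\ge0).
\end{equation}
If $c^*>0$, then for every $\eps>0$ there is $A$ such that
\begin{equation}\label{uniformspeed}
|X(t)-X(s)-c^*(t-s)|\le\eps|t-s|+A\qquad(s,t\ge t_0).
\end{equation}
In that case every limit solution along $X$ has the form $\phi(x-c^*t)$. If it comes from a sequence with $\Gamma(t_k)\to\infty$, then $\phi$ is a bistable front invading a point of $\nnn$.
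\end{proposition}

\begin{proof}
By compactness, there is $L_0>0$ such that \eqref{margin} holds with $[-L_0,0]$ in place of $(-\infty,0]$.

\emph{Step 1: a bounded gap does not jump.} For every $B$, and $t$ large depending on $B$,
\begin{equation}\label{nojump}
\Gamma(t)\le B,\ |s|\le B\quad\Longrightarrow\quad\Gamma(t+s)\le\Gamma(t)+L_0 .
\end{equation}
Otherwise we obtain a limit profile $\phi$ along $Z$ and a number $\Gamma_\infty\ge0$ with $\dist(\phi(-\Gamma_\infty),\nnn)\ge\delta$ and $\dist(\phi,\nnn)\le\delta$ on $[-\Gamma_\infty-L_0,0]$. This contradicts the choice of $L_0$ if $\Gamma_\infty=0$, and \eqref{nomax} if $\Gamma_\infty>0$.

\emph{Step 2: proof of \eqref{forward}.} It suffices to bound $X(t+s)-X(t)$ from above for $0\le s\le1$. Suppose that $x_k=X(t_k+s_k)$ satisfies $x_k-X(t_k)\to\infty$, with $t_k\to\infty$, $s_k\in[0,1]$, and $s_k\to s_\infty$. Then $\Gamma(t_k)\to\infty$, and $\Gamma(t_k+s_k)\to\infty$ by \eqref{nojump}.

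A limit $\bar u$ of $u(x_k+\cdot,t_k+\cdot)$ thus satisfies $|\bar u(\cdot,0)-m|\le\delta$ on $\rr$ for some $m\in\nnn$. Hence $|\bar u(\cdot,s)-m|\le\delta e^{-\sigma s}$ for $s\ge0$. Since $|\bar u(0,s_\infty)-m|\ge\delta$, we get $s_\infty=0$ and $\partial_s|\bar u-m|(0,0)<0$. For large $k$, the function $|u(x_k,t_k+\cdot)-m|$ therefore decreases on $[0,s_k]$. But it is less than $\delta$ at $0$ and at least $\delta$ at $s_k$, a contradiction.

\emph{Step 3: a rise followed by a fall gives a contact point.} Let $c^*\le K$ be the infimum of those $\gamma>0$ for which $X(t)-X(s)-\gamma(t-s)$ is bounded above on $\{t_0\le s\le t\}$. We claim that for $0<\gamma<c^*$ this quantity is bounded below.

Suppose not. Choose $\gamma\le\gamma_0<\gamma_1<c^*$ with $c\notin[\gamma_0,\gamma_1]$, and let $2\eps$ be the distance from $c$ to this interval. Fix a large $A$ and put $b=A/(4K)$. Call a pair $s<t$
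\[
\begin{aligned}
&\text{a \emph{rise} if}&&X(t)-X(s)\ge\gamma_1(t-s)+A,\\
&\text{a \emph{fall} if}&&X(t)-X(s)\le\gamma_0(t-s)-A .
\end{aligned}
\]
Both occur beyond any given time, since $X$ is locally bounded. Fix $t_1$ large depending on $A$; in particular $|Z'-c|\le\eps$ beyond $t_1$. Consider all $t_1\le s_1<s_2\le s_3<s_4$ such that $(s_1,s_2)$ is a rise and $(s_3,s_4)$ is a fall. Choose such a quadruple whose length $s_4-s_1$ exceeds the infimum by less than $1$.

Put $s_5=s_4+b$, and on $[s_1,s_5]$ define
\[
Y(t)=\tfrac12(\gamma_0+\gamma_1)t+\sqrt{t-s_1+b}+\sqrt{s_5-t+b}.
\]
For large $A$ we have $\gamma_0\le Y'\le\gamma_1$. Let $t_*$ be a maximum point of $X-Y$. The maximum exceeds the values at $s_1$ and at $s_4$ by at least $A>K(1+b)$. By \eqref{forward}, $s_1+b<t_*<s_4$. Hence $\tau=\min\{t_*-s_1,s_5-t_*\}$ is at least $b$. Since $Y''\le-\frac14(3\tau)^{-3/2}$ on $[t_*-\tau,t_*+\tau]$, we obtain
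\begin{equation}\label{touch}
X(t_*)\ge\gamma_0\tau,\qquad X(t_*+s)\le X(t_*)+Y'(t_*)s-\tfrac1{42}\tau^{-3/2}s^2\quad(|s|\le\tau).
\end{equation}

\emph{Step 4: the gap at the contact point is large.} We first show that
\begin{equation}\label{gap}
\Gamma(t_*)\ge\eps(\tau-b-1)-A .
\end{equation}
We may assume $\tau>b+1$, so that $s_1+1<t_*<s_4-1$. By maximality of $t_*$, the pair $(s_1,\min\{s_2,t_*\})$ is a rise and $(\max\{s_3,t_*\},s_4)$ is a fall. As the length was almost minimal, $(s_1+1,t_*)$ is not a rise and $(t_*,s_4-1)$ is not a fall. If $c>\gamma_1$, the first fact gives
\[
X(t_*)\le Z(s_1+1)+\gamma_1(t_*-s_1-1)+A\le Z(t_*)-\eps(t_*-s_1-1)+A .
\]
If $c<\gamma_0$, the second gives
\[
X(t_*)\le Z(s_4-1)-\gamma_0(s_4-1-t_*)+A\le Z(t_*)-\eps(s_4-1-t_*)+A .
\]
This proves \eqref{gap}.

Next, let $B=b+\eps(b+1)+A$. For one choice of sign, $Z-Y$ is larger at $t_*\pm b$ than at $t_*$ by at least $\eps b>L_0$. If $\Gamma(t_*)\le B$, then \eqref{nojump} would contradict the maximality of $t_*$. So $\Gamma(t_*)>B$, and adding this to \eqref{gap} gives $\Gamma(t_*)\ge\eps\tau/2$.

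\emph{Step 5: conclusion.} By Step 4 and \eqref{touch}, there are small $\eta_1,\eta>0$, independent of $A$, with the following property. For $T=\eta_1\tau$, $r_*=X(t_*)$, and the speed $Y'(t_*)$, the conditions on the parameters in Lemma~\ref{contact} hold when $A$ is large, and the interior of its region lies in $\{X(t)<r\le Z(t)\}$. This interior is connected. So $|u-m|\le\delta$ on the region for a single $m\in\nnn$, with equality at $(r_*,t_*)$. This contradicts Lemma~\ref{contact} and proves the claim.

The claim and the definition of $c^*$ give $X(t)/t\to c^*$, hence $c^*\le c$, and \eqref{uniformspeed} if $c^*>0$. Consider then a limit solution along $X$. If $\Gamma(t_k)$ is bounded, then $c^*=c$ and the limit is a translate of a limit solution along $Z$. If $\Gamma(t_k)\to\infty$, then Lemma~\ref{liouville} applies by \eqref{uniformspeed}. The wave is nonconstant because $\dist(\phi(0),\nnn)\ge\delta$, and it is a bistable front by \hyp{bist}.
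\end{proof}

\subsection{Construction of the terrace}

Let $h_0<h_1<\dots<h_N$ be the values of $-V$ on $\mmm$ that are at least $h_0=-V(\mfar)$. Put
\[
\mmm_j=\{m\in\mmm:-V(m)=h_j\},\qquad\bar h_j=\tfrac12(h_{j-1}+h_j).
\]

\begin{proposition}[markers of the fronts]\label{terrace}
There exist $q\le N$, speeds $c_1\ge\dots\ge c_q>0$, $C^1$ functions $r_j$ with $r_j'\to c_j$, and $L>0$ such that:
\begin{itemize}
\item[\textup{(a)}] every limit solution along $r_j$ is $\phi(x-c_jt)$, where $\phi$ is a bistable front and $H_\phi(0)=\bar h_j$;
\item[\textup{(b)}] for $0\le j<q$, with $r_0=+\infty$, we have $r_{j+1}\le r_j+L$, and $\dist(u,\mmm_j)<\delta$ for $r_{j+1}+L<r<r_j-L$;
\item[\textup{(c)}] there are $\mclose\in\mmm_q$ and an upper semicontinuous function $0\le X(t)=o(t)$ satisfying \eqref{forward}, such that $|u-\mclose|<\delta$ for $X<r<r_q-L$, and $|u-\mclose|=\delta$ at $r=X$ whenever $X>0$.
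\end{itemize}
\end{proposition}

\begin{proof}
We construct by induction a function $Z_j$ to which Proposition~\ref{escape} applies with $\nnn=\mmm_j$.

Choose $t_0$ such that $|u(r,t_0)-\mfar|\le\delta$ for large $r$. For large $C$, the function $\delta e^{-\sigma(t-t_0)}+Ce^{(1+\Lambda)t-x_1}$ is a supersolution of \eqref{kato} on $\rr^d$ lying above $|u-\mfar|$. So $u\to\mfar$ uniformly on $r\ge(2+\Lambda)t$, and we take $Z_0=(3+\Lambda)t$.

Suppose that $r_j$ is constructed, with $j\ge1$, and let $\Omega_j$ be its set of limit profiles. Each $\phi\in\Omega_j$ has $H_\phi(-\infty)\ge h_j$. By Lemma~\ref{left} and compactness, there is $L_j$ such that, for $\phi\in\Omega_j$,
\begin{equation}\label{Lj}
\phi(-\infty)\in\mmm_j\quad\Longrightarrow\quad\dist(\phi,\mmm_j)<\delta\text{ on }(-\infty,-L_j].
\end{equation}
Thus $Z_j=r_j-L_j$ satisfies \eqref{margin}.

Now let $j\ge0$, and let $X$ and $c^*$ be given by Proposition~\ref{escape} for $Z_j$. If $c^*=0$, we set $q=j$. Then (c) holds because the region $\{X(t)<r\le Z_j(t)\}$ is connected for large $t$.

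If $c^*>0$, we set $c_{j+1}=c^*$. Every limit profile $\phi$ along $X$ is a bistable front with
\[
H_\phi(+\infty)\le h_j<H_\phi(-\infty).
\]
This is clear if $\Gamma(t_k)\to\infty$. If $\Gamma(t_k)$ is bounded, then $j\ge1$ and $\phi$ is a translate of an element of $\Omega_j$, whose left limit is not in $\mmm_j$ by \eqref{Lj}. In particular $j<N$.

By compactness there is $L'$ such that $H_\phi(-L')>\bar h_{j+1}>H_\phi(L')$ for all these $\phi$. We may therefore choose $\hat r(t)$, within $L'$ of $X(t)$, at which $\frac12|u_r|^2-V(u)=\bar h_{j+1}$. Property (a) holds along $\hat r$.

Let $t_k\to\infty$ and $s_k\to s$. The differences $\hat r(t_k+s_k)-\hat r(t_k)$ are bounded by \eqref{uniformspeed}. Any limit $y$ of them satisfies $H_\phi(y-c^*s)=H_\phi(0)$ for a limit profile $\phi$ along $\hat r$, so $y=c^*s$. Thus $\hat r(t+s)-\hat r(t)\to c^*s$ locally uniformly in $s$. Interpolating $\hat r$ linearly between integer times and averaging over unit intervals gives a $C^1$ function $r_{j+1}=\hat r+o(1)$ with $r_{j+1}'\to c^*$. It satisfies (a), and (b) follows from the definition of $X$.
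\end{proof}

\section{No invasion implies relaxation}\label{centre}

In this section we normalize $\mclose=0$ and $V(0)=0$. Choose $b>0$ with $2b<c_q$ (any $b$ if $q=0$). By Proposition~\ref{terrace}(c) and Lemma~\ref{corridor}, $u=O(e^{-\kappa t})$ for $bt/3\le r\le3bt/2$. On $\rr^d$, put
\[
v(x,t)=\chi\Bigl(\frac{2|x|}{bt}\Bigr)u(|x|,t),\qquad w=\Delta v-\nabla V(v),\qquad \mathsf e=\tfrac12|\nabla v|^2+V(v).
\]
Then $v_t=w+f$, where $f=O(e^{-\kappa t})$ is supported in $|x|\le bt$. Let $E(t)=\int\mathsf e\,dx$ and $D(t)=\int|w|^2dx$.

\begin{proposition}[relaxation around the origin]\label{relax}
The function $E$ has a finite limit $E_\infty$, and
\begin{equation}\label{centrediss}
\frac12\int_t^\infty D\le E(t)-E_\infty+Ce^{-\kappa t}.
\end{equation}
The function $X$ is bounded. The family $v(\cdot,t)$ is precompact in $H^2\cap L^\infty$, and its limit points belong to $\Phi_0(0)$ and have energy $E_\infty$.
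\end{proposition}

\begin{proof}
\emph{Step 1: the energy.} Let $E_\gamma(t)=\int e^{\gamma(x_1-\gamma t)}\mathsf e\,dx$ and $w_\gamma=w+\gamma v_{x_1}$. Uniformly for small $\gamma\ge0$,
\[
E_\gamma'=-\int e^{\gamma(x_1-\gamma t)}w_\gamma\cdot(w_\gamma+f)\,dx\le-\frac12\int e^{\gamma(x_1-\gamma t)}|w_\gamma|^2dx+Ce^{-\kappa t}.
\]
Since $\mathsf e\ge0$ for $|x|\ge X$, we have $E_\gamma\ge-CX^de^{\gamma(X-\gamma t)}$, and this bound tends to $0$ if $\gamma>0$. Hence $E_\gamma(t)\ge-Ce^{-\kappa t}$. Letting $\gamma\to0$, we see that $E$ is bounded below. The differential inequality with $\gamma=0$ now gives the existence of $E_\infty$ and \eqref{centrediss}.

\emph{Step 2: a distant interface dissipates.} We claim that $D(t)\ge\kappa/R$ whenever $R=X(t)$ is large enough. We may assume $D\le1$. Let $I_{\rm in}$ and $I_{\rm out}$ be the integrals of $|\nabla v|^2$ over $|x|<R$ and $|x|>R$. Integrating $w\cdot v$ over $|x|>R$ gives
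\[
I_{\rm out}+\frac\sigma2\int_{|x|>R}|v|^2dx\le CR^{d-1}|v_r(R)|+C .
\]
The left side is at least $\kappa R^{d-1}$, since $|v(R)|=\delta$ and $v_r$ is bounded. So $|v_r(R)|\ge\kappa$ for large $R$. As $v_{rr}$ is bounded, it follows that $I_{\rm in}\ge\kappa R^{d-1}$, and then $I_{\rm out}\le CI_{\rm in}$.

With $\zeta=\min\{r,R\}$, integration by parts gives the Pokhozhaev identity
\[
I_{\rm in}=\int\Bigl(\zeta'+\frac{d-1}r\zeta\Bigr)\mathsf e\,dx-\int\zeta\,w\cdot v_r\,dx .
\]
The bracket equals $d$ for $r<R$. It is at most $d$ for $r>R$, where $\mathsf e\ge0$. Hence $I_{\rm in}\le dE+CR\sqrt{DI_{\rm in}}$. Since $E$ is bounded, $D\ge\kappa I_{\rm in}/R^2\ge\kappa/R$ for large $R$.

\emph{Step 3: compactness.} If $X$ were unbounded, there would be times $t_k\to\infty$ with $R_k=X(t_k)=\max_{[t_0,t_k]}X\to\infty$. By \eqref{forward}, $R_k/2\le X\le R_k$ on $[t_k-R_k/(4K),t_k]$. By Step 2, the integral of $D$ over this interval is at least $\kappa/(4K)$. These intervals go to infinity because $R_k=o(t_k)$, which contradicts \eqref{centrediss}.

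So $X$ is bounded, and Lemma~\ref{corridor} gives $|v|\le Ce^{-\kappa|x|}$. Precompactness and convergence of the energy along convergent subsequences follow. Finally, $w$ is uniformly continuous and square integrable in space-time. It therefore tends to $0$, and the limit points are stationary.
\end{proof}

\begin{proof}[Proof of conclusions 1 to 3 of Theorem~\ref{thm1}]
Conclusions 2 and 3 follow from Propositions~\ref{terrace} and \ref{relax}. These also show that the set $\{r:\dist(u,\mmm)\ge\delta\}$ stays within a bounded distance of $\{0,r_1,\dots,r_q\}$. Let $S$ be the minimum appearing in conclusion 1. If $S$ is large, $u$ is within $\delta$ of one point of $\mmm$ on $[r-S/2,r+S/2]\times[t-\eps S,t]$, for a fixed small $\eps$. Lemma~\ref{corridor} on this rectangle gives conclusion 1.
\end{proof}

\section{Position of the fronts}\label{secpos}

A \emph{group} is a maximal set of indices $\{i,\dots,j\}$ with a common speed $c$. Fix one. By Proposition~\ref{terrace}, there are $m_+\in\mmm_{i-1}$, $m_-\in\mmm_j$, and $\eps>0$ such that $u$ is within $\delta$ of $m_+$ for $r_i+L<r\le(c+\eps)t$, and within $\delta$ of $m_-$ for $(c-\eps)t\le r<r_j-L$.

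Lemma~\ref{corridor} gives $|u-m_+|\le Ce^{-c(r-r_i)}$ for $r\le r_i+3\sqrt t$. We truncate as in Section~\ref{trunc}, with $R=r_i$ and $\ell=\sqrt t$. Then \eqref{errors} holds, with $\|f\|_\beta\le Ct^{-2}$. We write
\[
D(t)=\|w\|_\gamma^2,\qquad G(t)=\int_t^\infty D .
\]

\begin{proposition}[equations of motion]\label{position}
There are $C^1$ functions $\gamma$ and $Y$, with $\gamma\to c$ and $Y-r_i$ bounded, such that
\begin{gather}
\eee_\gamma[v]=0,\qquad\partial_\gamma\eee_\gamma[v]=1,\label{modul}\\
\tfrac12G-Ct^{-3}\le c-\gamma\le\tfrac32G+Ct^{-3},\label{deficit}\\
|\omega|\le C\min\{\sqrt D,\sqrt t\,D\}+Ct^{-2}.\label{omega}
\end{gather}
The quantity $Y(t)-ct+\frac{d-1}c\log t$ has a finite limit if $G$ is integrable, and tends to $-\infty$ otherwise.
\end{proposition}

\begin{proof}
Let $F(\beta,t)=\eee_\beta[\tilde u(r_i(t)+\cdot,t)]$ for $\beta\in[c/2,3c/2]$. By \eqref{dynamic}, $F$ and $\partial_\beta F$ are $C^1$. By dominated convergence, every sequence $t_k\to\infty$ has a subsequence along which $F(\cdot,t_k)$ converges in $C^1$ to $\beta\mapsto\eee_\beta[\phi]$, for some $\phi\in\Omega_i$. By \eqref{frontenergy}, this limit vanishes only at $c$, with positive derivative.

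For large $t$, the function $F(\cdot,t)$ therefore has a unique zero $\gamma(t)$. This zero is $C^1$ and tends to $c$, and $\partial_\beta F(\gamma(t),t)$ stays between two positive constants. Setting
\[
Y=r_i+\gamma^{-1}\log\partial_\beta F(\gamma,t)
\]
gives \eqref{modul}.

By \eqref{static} and \eqref{modul}, $\langle w,v_\rho\rangle_\gamma=0$ and $\langle\rho w+v_\rho,v_\rho\rangle_\gamma=\gamma$. Differentiating \eqref{modul} with the help of \eqref{dynamic} and \eqref{frame}, we obtain
\begin{equation}\label{motion}
\begin{aligned}
\gamma'&=D+\langle w,f\rangle_\gamma,\\
\gamma\omega&=\gamma'\,\partial_\gamma^2\eee_\gamma[v]-\langle\rho w,w\rangle_\gamma-\langle\rho w+v_\rho,f\rangle_\gamma .
\end{aligned}
\end{equation}
The first equation gives $|\gamma'-D|\le D/2+Ct^{-4}$. As $\gamma\to c$, the function $D$ is integrable and \eqref{deficit} holds.

By \eqref{errors}, $D$ is bounded and $|\langle\rho w,w\rangle_\gamma|\le C\sqrt D$. Also $|\langle\rho w,w\rangle_\gamma|\le3\sqrt t\,D$, since $w$ vanishes for $|\rho|\ge3\sqrt t$. The second equation in \eqref{motion} now gives \eqref{omega}.

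Let $y=Y+\frac{d-1}c\log Y-ct$. From $Y'=\gamma+\omega-(d-1)/Y$ we get
\[
y'=(\gamma-c+\omega)\Bigl(1+\frac{d-1}{cY}\Bigr)-\frac{(d-1)^2}{cY^2}.
\]
Put $J(T)=\int_{t_0}^TG$. Then $J(T)\ge\int_{t_0}^T(t-t_0)D\,dt$. By \eqref{omega} and the Cauchy--Schwarz inequality,
\[
\int_{t_0}^T|\omega|\le C+C\Bigl(\int_{t_0}^TD\Bigr)^{1/2}\Bigl(\int_{t_0}^TtD\Bigr)^{1/2}\le C\sqrt{1+J(T)} .
\]
If $J$ is bounded, then $y'$ is integrable by \eqref{deficit}. Otherwise $y(T)\le C\sqrt{1+J(T)}-J(T)/2\to-\infty$. Since $\log Y-\log t\to\log c$, the last assertion follows.
\end{proof}

\section{Relaxation implies convergence}

\subsection{A gradient inequality}

We treat two cases together, with the limit at infinity normalized so that $m=0$ and $V(0)=0$.
\begin{itemize}
\item \emph{Front case:} the space is $\rr$, $c>0$, and $\phi$ is a bistable front of speed $c$ invading $0$.
\item \emph{Central case:} the space is $\rr^d$, $c=0$, and $\phi\in\Phi_0(0)$.
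\end{itemize}
The spaces $L^2$ and $H^2$, the norm $\|\cdot\|$, and the energy $\eee$ refer to the measure $e^{cx_1}dx$. Put $\mathsf N(v)=\Delta v+cv_{x_1}-\nabla V(v)$. In the front case $H^2$ does not embed in $L^\infty$. We therefore carry out the reduction of \cite{Si} in an auxiliary space.

\begin{lemma}[Łojasiewicz--Simon inequality]\label{LS}
Assume that $V$ is analytic, or that $\phi$ is a nondegenerate front. There are $\theta\in(0,1/2]$ and $C$ such that, if $\|h\|_{H^2}+\|h\|_\infty$ is small enough,
\[
|\eee[\phi+h]-\eee[\phi]|^{1-\theta}\le C\|\mathsf N(\phi+h)\| .
\]
\end{lemma}

\begin{proof}
Write $\mathsf N(\phi+h)=\mathcal Lh-\mathcal R(h)$, where $\mathcal L=\Delta+c\partial_1-D^2V(\phi)$. Choose a continuous compactly supported scalar function $Q$ with $D^2V(\phi)+Q\ge\sigma$. The operator $\mathcal L_0=\mathcal L-Q$ is self-adjoint on $L^2$ with domain $H^2$, and $\mathcal L_0\le-\sigma$. As $Q$ is relatively compact, $\mathcal K=\ker\mathcal L$ is finite-dimensional. If $\Pi$ is the orthogonal projection onto $\mathcal K$, then $\mathcal L+\Pi:H^2\to L^2$ is an isomorphism.

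Let $\psi=\min\{1,e^{-cx}\}$ in the front case and $\psi=e^{-\sqrt{\sigma/2}\,|x|}$ in the central case. Let $\mathcal B\subset L^2\cap L^\infty$ be the space of continuous functions with norm $\sup|h|/\psi$. In the sense of distributions, $\Delta\psi+c\partial_1\psi\le\sigma\psi/2$. Kato's inequality and the maximum principle then give $\mathcal L_0^{-1}\mathcal B\subset\mathcal B$.

An element $h$ of $\mathcal K$ is continuous and equals $-\mathcal L_0^{-1}Qh$, so $\mathcal K\subset\mathcal B$. If $(\mathcal L+\Pi)h=f\in\mathcal B$, then $h$ is continuous and $h=\mathcal L_0^{-1}(f-Qh-\Pi h)\in\mathcal B$. By the closed graph theorem, $(\mathcal L+\Pi)^{-1}$ is bounded on $\mathcal B$.

For small $a\in\mathcal K$, we define a small $h_a\in H^2\cap L^\infty$ such that
\[
(\mathcal L+\Pi)h_a=a+\mathcal R(h_a),
\]
and we put $\mathcal G(a)=\eee[\phi+h_a]-\eee[\phi]$.

If $V$ is analytic, then $\mathcal R$ is analytic near $0$ in $\mathcal B$. The implicit function theorem gives $h_a$, analytic in $a$ with values in $\mathcal B\cap H^2$. So $\mathcal G$ is analytic, and Łojasiewicz's inequality \cite{Lo} gives $|\mathcal G|^{1-\theta}\le C|\nabla\mathcal G|$ near $0$, for some $\theta\in(0,1/2]$. Hence
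\begin{equation}\label{reduced}
|\mathcal G(a)|^{1-\theta}\le C\|\mathsf N(\phi+h_a)\| .
\end{equation}
If $\phi$ is a nondegenerate front, then $\mathcal K=\rr\phi'$. We take $h_a=\phi(\cdot+s)-\phi$, with $s$ such that $\Pi h_a=a$. Then $\mathcal G\equiv0$ by \eqref{frontenergy}, and \eqref{reduced} holds with $\theta=1/2$.

Now let $h$ be small, $a=\Pi h$, and $k=h-h_a$. We have
\[
(\mathcal L+\Pi)k=\mathsf N(\phi+h)+\mathcal R(h)-\mathcal R(h_a).
\]
As $h$ and $h_a$ are uniformly small, $|\mathcal R(h)-\mathcal R(h_a)|$ is pointwise at most a small multiple of $|k|$. So $\|k\|_{H^2}\le C\|\mathsf N(\phi+h)\|$. Moreover $\mathsf N(\phi+h_a)=\Pi k$, and Taylor's formula gives $|\eee[\phi+h]-\eee[\phi+h_a]|\le C\|k\|_{H^2}^2$. These three facts and \eqref{reduced} prove the lemma.
\end{proof}

\begin{lemma}[trapping]\label{trap}
Let $v(t)$ be a $C^1$ curve in a Hilbert space that accumulates at $\phi$ as $t\to\infty$. Let $D\ge0$ be continuous, bounded, and integrable, and let $G(t)=\int_t^\infty D$. Let $\nu\le1/2$ and $\mu\le2/3$ satisfy $\mu+\nu>1$. Assume that there is $\eps>0$ such that, at all large times where $\|v-\phi\|\le\eps$,
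\[
G\le C(D^\mu+t^{-2}),\qquad\|v_t\|\le C(D^\nu+t^{-2}).
\]
Then $v(t)\to\phi$ and $G$ is integrable.
\end{lemma}

\begin{proof}
Let $F=G+t^{-2}$, so that $-F'=D+2t^{-3}$. At the times in question $F\le C(-F')^\mu$. Since $\mu>\nu$,
\[
\|v_t\|+F\le C(-F')^\nu\le C(-F')F^{-(1-\nu)/\mu}\le-C(F^\alpha)',\qquad\alpha=1-\frac{1-\nu}\mu>0 .
\]
Start from a late time at which $\|v-\phi\|<\eps/2$. As $F\to0$, the length of the subsequent curve is too small for it to leave the ball of radius $\eps$. Hence $\|v_t\|+F$ is integrable.
\end{proof}

\subsection{Convergence}

\begin{proposition}[convergence around the origin]\label{cvcentre}
If $V$ is analytic, $\Ocentre$ is a single point.
\end{proposition}

\begin{proof}
Use the notation of Section~\ref{centre} and take $\phi\in\Ocentre$. By precompactness, Lemma~\ref{LS} applies whenever $v$ is close to $\phi$ in $L^2$. It gives $|E-E_\infty|\le CD^{1/(2-2\theta)}$. By \eqref{centrediss}, Lemma~\ref{trap} applies with $\nu=1/2$ and $\mu=\min\{2/3,1/(2-2\theta)\}$.
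\end{proof}

\begin{proposition}[a group splits or converges]\label{dichotomy}
Assume that $V$ is analytic or that every bistable front is nondegenerate. For a group $\{i,\dots,j\}$ of speed $c$, one of the following holds.
\begin{enumerate}
\item $r_i-r_j\to+\infty$.
\item The functions $r_i,\dots,r_j$ are $ct-\frac{d-1}c\log t+O(1)$, and $u\bigl(ct-\frac{d-1}c\log t+\cdot,t\bigr)$ converges locally uniformly to a front in $\Phi_c(m_-,m_+)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the notation of Section~\ref{secpos}. If the first alternative fails, $r_i-r_j$ is bounded along a sequence of times. So $v(\cdot,t)$ accumulates, for the norm $\|\cdot\|_c$, at some $\phi\in\Phi_c(m_-,m_+)$.

Let $t_k\to\infty$ be any sequence with $\|v(\cdot,t_k)-\phi\|_c\to0$. The convergence holds in $C^2_{\rm loc}$, hence in the weighted space $H^2$ by the exponential bounds. Moreover $r_i(t_k)-r_j(t_k)$ is bounded. Otherwise, along a subsequence, there would be a first index $l\in[i,j)$ with $r_l-r_{l+1}\to\infty$, the previous differences being bounded. Proposition~\ref{terrace}(b) would give $\phi(-\infty)\in\mmm_l$, whereas $m_-\in\mmm_j$. Conclusion 1 of Theorem~\ref{thm1} now shows that $v(\cdot,t_k)\to\phi$ uniformly on $\rr$.

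Thus Lemma~\ref{LS} applies to $v$ whenever $t$ is large and $\|v-\phi\|_c$ is small. Choose $\nu$ with $\frac{1-\theta}{2-\theta}<\nu<\frac12$. By Hölder's inequality between the weight $\gamma$ and one of the weights $c/2$, $3c/2$, and by \eqref{errors},
\[
\|w\|_c\le CD^\nu\quad\text{for large }t,
\]
because $\gamma\to c$. By \eqref{modul} and \eqref{errors}, $|\eee_c[v]|\ge|c-\gamma|/2$. Since $\eee_c[\phi]=0$ and $\mathsf N(v)=w+(c-\gamma)v_\rho$, Lemma~\ref{LS} gives
\[
|c-\gamma|^{1-\theta}\le CD^\nu+C|c-\gamma| .
\]
The last term can be absorbed. By \eqref{deficit}, $G\le C(D^\mu+t^{-3})$ with $\mu=\min\{2/3,\nu/(1-\theta)\}$. By \eqref{frame} and \eqref{omega}, $\|v_t\|_c\le C(D^\nu+t^{-2})$.

The choice of $\nu$ ensures $\mu+\nu>1$. So Lemma~\ref{trap} shows that $v\to\phi$ and that $G$ is integrable. By the second paragraph $r_i-r_j$ is bounded, and Proposition~\ref{position} gives the second alternative, with a translate of $\phi$.
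\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2} and of the additional results}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Only conclusion 4 remains. It follows from Proposition~\ref{position} for the first index of each group, and then from Proposition~\ref{terrace}(b) for the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose that $c_l=c_{l+1}$ and that $r_l-r_{l+1}\to\infty$ along some sequence. Take limit profiles along $r_l$ and $r_{l+1}$ for a common subsequence. By Proposition~\ref{terrace}, they are bistable fronts of the same speed, and the second invades the left limit of the first. This contradicts \hyp{non-res}. So every group satisfies the second alternative of Proposition~\ref{dichotomy}.

The set $\Ocentre$ is a single point, by Proposition~\ref{cvcentre} under (A) and by connectedness under (N). We thus have the required convergence within any bounded distance of the origin and of each group. Elsewhere it follows from Proposition~\ref{terrace} and conclusion 1 of Theorem~\ref{thm1}.
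\end{proof}

\begin{proof}[Proof of Corollary~\ref{discrete}]
Let $\phi$ be a normalized front invading $m$. The function $e^{c\xi}(\phi-m)\cdot\phi'$ is strictly increasing on $[0,\infty)$ and tends to $0$, so it is negative there. Hence the normalizing shift is continuous on any set of fronts that tend to $m$ uniformly at $+\infty$.

We show by induction that each $\Omega_j$ is a point, starting from $\Omega_0=\{\mfar\}$. Let $\Omega_j=\{\phi\}$, with $j<q$, and $m=\phi(-\infty)$. If $m\notin\mmm_j$, then $r_j-r_{j+1}$ is bounded by Proposition~\ref{terrace}(b). So $\Omega_{j+1}$ consists of the unique translate of $\phi$ with Hamiltonian $\bar h_{j+1}$ at $0$.

If $m\in\mmm_j$, then $r_j-r_{j+1}\to\infty$, because $H_\phi<\bar h_{j+1}$. The elements of $\Omega_{j+1}$ then tend to $m$ uniformly at $+\infty$. Normalization maps the connected set $\Omega_{j+1}$ continuously and injectively into a totally disconnected set, so it is a point.

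The set $\Ocentre$ is a point too. Keep one marker for each front and conclude as for Theorem~\ref{thm2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{generic}]
We use two known results. By \cite{Rgen}, the sets $\Phi_0(m)$ are discrete for generic $V$. By \cite{JR}, a generic $V$ is Morse, and each of its fronts joining a critical point to a point of $\mmm$ is bistable and transverse. Transversality means that the $(n+1)$-dimensional unstable and stable manifolds, with the speed as an extra variable, meet transversally in $\rr^{2n+1}$. A transverse front is nondegenerate. Up to translation it has a locally unique continuation to nearby potentials, and its speed is a $C^1$ function of $V$.

It remains to treat \hyp{non-res}. For an integer $M\ge1$, let $\mathcal F_M(V)$ be the set of fronts $\phi\in\Phi_c(m_-,m_+)$ such that
\[
c,\ \frac1c,\ \|\phi\|_\infty,\ \frac1{|m_+-m_-|}\le M,\qquad D^2V(m_\pm)\ge\frac1M,
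\]
and $|\phi(\xi)-m_\pm|\le Me^{-|\xi|/M}$ for $\pm\xi\ge0$. If $V_l\to V$, any sequence $\phi_l\in\mathcal F_M(V_l)$ has a subsequence converging uniformly to an element of $\mathcal F_M(V)$. So the set $\mathcal S_M$ of potentials for which two elements of $\mathcal F_M$ violate \hyp{non-res} is closed. We must show that its interior is empty.

Otherwise this interior contains a potential $V$ whose fronts are transverse. By compactness, $\mathcal F_M(V)$ is finite up to translation. Near $V$, the set $\mathcal S_M$ is therefore covered by finitely many sets $\{c_1=c_2\}$. Here $c_1$ and $c_2$ are the continued speeds of two fronts $\phi_1\in\Phi_c(m_1,m_0)$ and $\phi_2\in\Phi_c(m_2,m_1)$ of $V$.

Differentiate the profile equation in a direction $W$ and take the product with $e^{c\xi}\phi_i'$. This gives
\[
\|\phi_i'\|_c^2\ Dc_i(V)\cdot W=c\int_\rr e^{c\xi}\bigl(W(m_{i-1})-W(\phi_i)\bigr)d\xi .
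\]
Choose $0\le W\le1$ with $W(m_0)=1$ and $W(m_1)=0$. Then $Dc_1\cdot W>0\ge Dc_2\cdot W$. Each set $\{c_1=c_2\}$ is thus a hypersurface near $V$, and finitely many of them cannot cover a neighbourhood.
\end{proof}

\section{A smooth potential without convergence}

We prove Theorem~\ref{thm3}. The idea of a flat perturbation near a continuum of equilibria is classical; see \cite{PdM,PS}. Our starting point is a tilted variant of Montonen's potential \cite{Mo}, whose fastest fronts come in two-parameter families.

\subsection{The potentials}

Write $u=(y,z_1,z_2)\in\rr\times\mathbb C^2$ and $|z|^2=|z_1|^2+|z_2|^2$. For a small $\eps>0$, and a smooth function $P\ge0$ on the two-dimensional torus with small $C^2$ norm, let
\[
\begin{aligned}
V_0&=\tfrac14(y^2+|z|^2-1)^2+\tfrac1{32}|z|^2+(|z_1|^2-|z_2|^2)^2+\eps\bigl(y-\tfrac13y^3-\tfrac23\bigr),\\
V_P&=V_0+P(\arg z_1,\arg z_2)\,e^{-1/|z_1z_2|}.
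\end{aligned}
\]
The added term is smooth, flat on $\{z_1z_2=0\}$, and nondecreasing along rays. So \hyp{coerc} holds uniformly. The points $m_\pm=(\pm1,0,0)$ are nondegenerate minima, with $V_P(m_-)<V_P(m_+)=0$.

For $\eps=0$ and $P=0$, a critical point with $z\ne0$ satisfies $y^2+|z|^2\le15/16$, as one sees from $z\cdot\nabla_zV_0=0$; hence $y=0$. So $V_0>0$ and $\partial_y^2V_0<0$ at every critical point other than $m_\pm$. This persists for small $\eps$ and $P$. Thus $\mmm=\{m_-,m_+\}$, and the three hypotheses of Section~\ref{hyps} hold.

\subsection{The fastest fronts}

Let $\eee^P_\gamma$ denote the energy for $V_P$. Consider bounded Lipschitz profiles $\psi$ equal to $m_+$ near $+\infty$. Let $c_*$ be the supremum of those $\gamma>0$ for which $\eee^0_\gamma[\psi]<0$ for some such $\psi$. It is finite, because $V_0\ge-C|u-m_+|^2$ and $\|\psi'\|_\gamma\ge\frac\gamma2\|\psi-m_+\|_\gamma$. By continuity in $\gamma$, $\eee^0_{c_*}\ge0$. By truncation, profiles with $\psi-m_+$ and $\psi'$ decaying faster than $e^{-\gamma\xi/2}$, at an exponential rate, may be used as well.

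For $y=\tanh(\xi/4)$ and $z_1=z_2=\operatorname{sech}(\xi/4)/\sqrt2$, an integration by parts gives
\[
\eee^0_{2\eps}=\int_\rr e^{2\eps\xi}\Bigl(\frac1{16}\operatorname{sech}^2\frac\xi4-\frac18\operatorname{sech}^4\frac\xi4\Bigr)d\xi\ \xrightarrow[\eps\to0]{}\ \frac12-\frac23<0 .
\]
We fix $\eps$ so small that $c_*\ge2\eps$. On the axis $z=0$, the front is $y=\tanh(\xi/\sqrt2)$, which is unique up to translation \cite{FM}. Its speed is $\sqrt2\,\eps<c_*$.

\begin{lemma}[fast fronts]\label{fast}
There are $\gamma_0\in(0,c_*)$ and $\eta>0$ such that, for $P\ge0$ with $\|P\|_{C^2}\le\eta$:
\begin{enumerate}
\item every front of $V_P$ has speed at most $c_*$, and equality implies $V_P=V_0$ along the front;
\item $V_0$ has no front with speed in $[\gamma_0,c_*)$;
\item every front of $V_P$ with speed at least $\gamma_0$ satisfies $\sup|z_1z_2|>\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
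For a front of speed $c$, \eqref{frontenergy} gives $\eee^0_\gamma\le\eee^P_\gamma<0$ for $\gamma<c$. So $c\le c_*$. If $c=c_*$, then $0\le\eee^0_c\le\eee^P_c=0$. This proves 1.

Fronts are uniformly bounded, by the maximum principle for $|\phi|^2$. Suppose that $\phi_k$ are normalized fronts of $V_0$ with speeds $c_k<c_*$ tending to $c_*$. A subsequence converges to a front of speed $c_*$. By Lemmas~\ref{corridor} and \ref{left}, the convergence is uniform and holds in the weighted space $H^2$. Lemma~\ref{LS} and \eqref{frontenergy} then give $(c_*-c_k)^{1-\theta}\le C(c_*-c_k)$, which is impossible. This proves 2.

If 3 failed for every $\eta$, a limit would give a front of $V_0$ with $z_1z_2\equiv0$, of speed $c_*$ by 1 and 2. This front minimizes $\eee^0_{c_*}$, and it does not lie on the axis. Replacing both $z_1$ and $z_2$ by $|z|/\sqrt2$ strictly lowers its energy, a contradiction.
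\end{proof}

Let $(\alpha_1,\alpha_2)$ denote the two angles. Along a front of $V_P$,
\begin{equation}\label{torque}
\bigl(e^{c\xi}\operatorname{Im}(\bar z_lz_l')\bigr)'=e^{c\xi}\,\partial_lP(\alpha_1,\alpha_2)\,e^{-1/|z_1z_2|},\qquad l=1,2 .
\end{equation}
The expression in brackets tends to $0$ at $\pm\infty$. So the right side has integral zero.

\subsection{The initial condition}

Choose $\gamma\ge\gamma_0$ and $\psi$ with $\eee^0_\gamma[\psi]<0$. By the replacement just used and a rotation, we may assume that $\alpha_1=1$ and $\alpha_2=0$ wherever $z\ne0$. Let $u_0(r)=\psi(r-R)$.

The integral of $e^{\gamma x_1}$ over the sphere of radius $r$ is asymptotic to $Cr^{(d-1)/2}e^{\gamma r}$. By dominated convergence, we can fix $R$ large, and then decrease $\eta$, so that
\[
\int_{\rr^d}e^{\gamma(x_1-\gamma t)}\bigl(\tfrac12|\nabla u|^2+V_P(u)\bigr)dx
\]
is negative at $t=0$ whenever $\|P\|_{C^2}\le\eta$. This quantity is finite and nonincreasing, since $u_0-m_+$ has compact support. It is at least $-CS^de^{\gamma(S-\gamma t)}$ if $|u-m_+|\le\delta$ for $r\ge S$. As in \cite{Mu}, this forces invasion: Theorem~\ref{thm1} holds for this solution with $q=1$ and $c_1\ge\gamma_0$.

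\subsection{Construction of the perturbation}

We define $P$ near the rectangle $[0,1]\times[-1,1]$, and extend it to the torus with a fixed cutoff. For $k\ge0$, put
\[
a_k=2^{-k},\qquad Q_k(\alpha_2)=\eta'\,10^{-k^2}\bigl(1+(\alpha_2-(-1)^k)^2\bigr).
\]
Then $0<Q_{k+1}<Q_k$ on $[-1,1]$. Let $\Theta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $\Theta'>0$ on $(0,1)$. Define $P_0=0$ for $\alpha_1\le0$, $P_0=Q_0$ for $\alpha_1\ge1$, and
\[
P_0=Q_{k+1}+\Theta(2^{k+1}\alpha_1-1)(Q_k-Q_{k+1})\qquad\text{for }a_{k+1}\le\alpha_1\le a_k .
\]
This function is smooth, and $\|P_0\|_{C^2}\le\eta/2$ for small $\eta'>0$. On the rectangle, $\partial_1P_0>0$ except where $\alpha_1\in\{0,a_0,a_1,\dots\}$. Also $\pm\partial_2P_0\ge0$ at $\alpha_2=\pm1$.

Let $\Theta_k(\alpha_1)$ be smooth, nondecreasing, and zero for $\alpha_1\le0$, with $\Theta_k'(a_k)>0$ and $\Theta_k'(a_l)=0$ for $l\ne k$. We shall choose small numbers $b_l>0$ and set
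\[
P_k=P_0+\sum_{l<k}b_l\Theta_l,\qquad1\le k\le\infty .
\]
We require them to be so small that the series converges in $C^\infty$ and $\|P_k\|_{C^2}\le\eta$. Put $a_\infty=0$, and let $u^k$ be the solution for $V_{P_k}$ with initial condition $u_0$.

The closed convex set
\[
\mathcal W_k=\{a_k\le\arg z_1\le1,\ |\arg z_2|\le1\},
\]
in which $z_1=0$ and $z_2=0$ are allowed, is positively invariant under the flow of $-\nabla V_{P_k}$. The heat semigroup preserves functions with values in it. By Trotter's formula, $u^k$ takes its values in $\mathcal W_k$, and so do its limit fronts.

Along such a front, $z_l$ never vanishes. Indeed, it stays in a sector of opening less than $\pi$, so $z_l'=0$ at a zero. As $|z_l''+cz_l'|\le C|z_l|$, this would give $z_l\equiv0$, contrary to Lemma~\ref{fast}.

On $[a_k,1]\times[-1,1]$, the derivative $\partial_1P_k$ is positive except at $\alpha_1=a_k$, where it vanishes. By \eqref{torque}, $\alpha_1\equiv a_k$ along every limit front of $u^k$.

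\emph{Finite $k$.} The function $\partial_2P_k(a_k,\cdot)=Q_k'$ has one sign on $[-1,1]$ and vanishes only at $(-1)^k$. So \eqref{torque} also gives $\alpha_2\equiv(-1)^k$. Moreover $P_k>0$ along the front, so its speed is less than $c_*$. Since $g(t)=o(t)$, there exist $t_k\ge k$ and $\varrho_k\ge k$ such that $u^k$ satisfies
\begin{equation}\label{stage}
\begin{gathered}
|z_1z_2|>\eta\quad\text{and}\quad|\arg z_2-(-1)^k|<1/k\quad\text{at }(\varrho_k,t_k),\\
\sup\bigl\{|u(r,t_k)-m_+|:r\ge c_*t_k-g(t_k)-k\bigr\}<\delta .
\end{gathered}
\end{equation}
The solution at the fixed time $t_k$ depends continuously on $P\in C^2$, uniformly in $r$. So \eqref{stage} persists under small changes of $P$. As $u^k$ depends only on $b_0,\dots,b_{k-1}$, we can choose the $b_l$ successively so small that $u^\infty$ satisfies \eqref{stage} for every $k\ge1$.

\emph{The limit.} Take $V=V_{P_\infty}$ and $u=u^\infty$. The fronts in $\Omega_1$ have $\alpha_1\equiv0$, where $P_\infty$ is flat. They are therefore fronts of $V_0$, and $c_1=c_*$ by Lemma~\ref{fast}. By \eqref{torque}, $\alpha_2$ is constant along each of them.

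By the first line of \eqref{stage} and conclusion 1 of Theorem~\ref{thm1}, $\varrho_k-r_1(t_k)$ is bounded. Even and odd values of $k$ thus give one front in $\Omega_1$ with $\alpha_2\equiv1$ and another with $\alpha_2\equiv-1$. The second line of \eqref{stage} and the compactness of $\Omega_1$ give $r_1(t_k)\le c_1t_k-g(t_k)-k+C$. This proves Theorem~\ref{thm3}.\qed

\end{document}
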